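\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\stp}{\stackrel{\P}{\rightarrow}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ex}{\mathrm e}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\oY}{\overline{\mathbf Y}}
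\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Sample correlation matrices of stochastic volatility models]{The extreme eigenvalues of the sample correlation matrix of a high-dimensional heavy-tailed stochastic volatility model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sample correlation matrix of a heavy-tailed stochastic volatility model whose dimension $p$ grows with the sample size $n$, with $p/n\to y<\infty$. The log-volatility is a linear random field, possibly with long memory. The heavy tails may come from the volatility, the noise or both, and the variance may be infinite. Volatility shocks make several components peak at the same time, and we determine the effect on the spectrum. Away from critical parameter values, the largest eigenvalue converges either to the Mar\v cenko--Pastur edge or to $k+yk/(k-1)$, where the integer $k$ solves a knapsack problem whose weights are linear programs in the volatility filter. We also find the polynomial order of the number of outliers, the limit of the smallest eigenvalue for $y<1$, and a localized part of the leading eigenvector. If the tail index is less than 2 and $y>0$, the picture changes. For finite non-negative filters and symmetric noise the largest eigenvalue is then asymptotic to $c\log n/\log\log n$, with an explicit constant that separates exponential from convolution equivalent innovations.
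\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
A standard way to search for dependence among $p$ return series of length $n$ is to compare the eigenvalues of their sample correlation matrix with the Mar\v cenko--Pastur interval. Eigenvalues outside it are read as evidence of correlation; see Plerou et al.\ \cite{plerou}. For iid data with finite fourth moment this is supported by Jiang \cite{jiang}. Returns, however, often have infinite fourth moment, and their volatilities are dependent over time and across assets. One would like to know which eigenvalues these two features produce in the absence of any correlation.

Jan\ss en et al.\ \cite{jmrx} took up this problem for the stochastic volatility model $X_{it}=\sigma_{it}Z_{it}$. For fixed $p$ they derived stable limits for the sample covariance matrix, and found that a heavy-tailed log-linear volatility field can keep off-diagonal entries alive in the limit. They named growing $p$ as the goal of this line of work. For the sample correlation matrix they treated only iid data and pointed out that a complete theory was lacking \cite[Section 3.4.5]{jmrx}. The covariance matrix with growing $p$ has since been studied by Heiny and Mikosch \cite{hm19} for light-tailed volatility and by Basrak et al.\ \cite{bchj} for $m$-dependent fields. Its leading eigenvalues reflect the size of the few largest observations. Self-normalization removes this effect, so these results do not carry over to correlations.

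Heavy-tailed sample correlation matrices are much better understood for iid entries; see Heiny and Yao \cite{hy} for the limiting spectral distribution, and Heiny and Mikosch \cite{hm18} and Lin et al.\ \cite{lpzz} for extreme eigenvalues. The closest work is by Li et al.\ \cite{li}. For iid entries with finite variance and $p/n\to y>0$, they showed that $k$ large entries in one column create an outlier at $k+yk/(k-1)$, provided $k>1+\sqrt y$. Such collisions occur when the tail index is below $2+2/k$. They also obtained Poisson limits at the critical indices. The collision mechanism and the resulting staircase are due to them. In a stochastic volatility model collisions need not be accidental, since one shock can reach many rows. To the best of our knowledge, no limit for the extreme eigenvalues was known in this situation.

\subsection{Aims, main results and structure}
Our aim is a first-order theory of the extreme eigenvalues for the log-linear model, with tail index $\alpha\ne2$ and $p=n^{\beta+o(1)}=O(n)$. The model is introduced in Section~\ref{sec:model}. It allows filters of both signs and with long memory, and it includes the case of equally heavy volatility and noise, which was left aside in \cite{jmrx}. We also define there an exponent $\gamma_k$, the cost of making $k$ series attain their dominant value at a given time. It is built from linear programs of the type introduced by Jan\ss en and Drees \cite{jd16,jd18} for joint exceedances of random products.

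Section~\ref{sec:r1} deals with the regime in which $\alpha>2$ or $\beta<1$. The main result is Theorem~\ref{thm:main}. Roughly speaking, the spectrum reaches the level $k+yk/(k-1)$ if $\gamma_k<1$ and does not if $\gamma_k>1$. In the first case $n^{1-\gamma_k+o(1)}$ eigenvalues come close to this level or exceed it. The proof combines a count of simultaneous extremes (Proposition~\ref{prop:count}) with a sparse approximation (Theorem~\ref{thm:approx}). For $p\asymp n$, spurious outliers of any size occur for suitable filters whenever $2<\alpha<4$, whereas iid data produce none for $\alpha>3$. They occur even in models with asymptotically independent components, whose covariance matrix is asymptotically diagonal by \cite{jmrx}; see Section~\ref{sec:appl}.

In Section~\ref{sec:r2} we turn to $\alpha<2$ and $p\asymp n$, where the number of simultaneous extremes is unbounded. Theorem~\ref{thm:log} gives the exact growth of the largest eigenvalue for finite non-negative filters. Here the distinction made in \cite{jmrx} between two types of volatility innovations becomes visible in the leading constant.

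Appendix~\ref{app:A} contains a result on random matrices with a variance profile and a perturbation of growing rank. Appendix~\ref{app:B} contains a tail estimate.

\section{The model}\label{sec:model}
Let $(\eta_{it})$ and $(Z_{it})$ be independent iid fields with generic elements $\eta$ and $Z$, and put $\zeta_{it}=\log|Z_{it}|$. For real coefficients $(\psi_{kl})$ let
\begin{equation}\label{eq:model}
X_{it}=\sigma_{it}Z_{it},\qquad \sigma_{it}=\exp\Big(\sum_{k,l}\psi_{kl}\,\eta_{i-k,t-l}\Big),\qquad i,t\in\mathbb Z .
\end{equation}
The sample correlation matrix is
\[
\bR=\bY\bY',\qquad \bY=(Y_{it})_{i\le p,\,t\le n},\qquad Y_{it}=X_{it}/\sqrt{S_i},\qquad S_i=\sum_{t=1}^nX_{it}^2 .
\]
We write $\la_1(\cdot)\ge\la_2(\cdot)\ge\cdots$ for ordered eigenvalues, $\|\cdot\|$ for the spectral norm and $\ell=\log n$. The abbreviation whp means with probability tending to one. The positive constants $c,C$ do not depend on $n$ and may change from line to line.

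\subsection{Assumptions}
The following conditions are in force throughout.
\begin{enumerate}
\item[(A1)] $\E[\eta]=0$ and $\sum|\psi_{kl}|^r<\infty$ for some $r\in[1,2)$.
\item[(A2)] The limits
\[
a_\pm=-\lim_{x\to\infty}x^{-1}\log\P(\pm\eta>x),\qquad b_\pm=-\lim_{x\to\infty}x^{-1}\log\P(\pm\zeta>x)
\]
exist in $(0,\infty]$, and $\min(b_+,b_-)<\infty$.
\item[(A3)] The number $\alpha=\min\big(b_+,\ a_+/\max\psi_{kl}^+,\ a_-/\max\psi_{kl}^-\big)$, where $a/0=\infty$, is finite and different from 2. If $\alpha>1$, then $\E[Z]=0$.
\item[(A4)] $p\to\infty$, $\ \log p/\log n\to\beta\in[0,1]$ and $p/n\to y\in[0,\infty)$.
\end{enumerate}
If $\ex^\eta$ or $|Z|$ is regularly varying, its index is $a_+$ or $b_+$, respectively. If $Z$ has a density which is continuous and positive at the origin, then $b_-=1$. Thus Gaussian and Student noise are both allowed. We will see that $\P(|X|>x)=x^{-\alpha+o(1)}$, and that a typical row has Euclidean length $n^{\theta+o(1)}$, where
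\[
\theta=1/\min(\alpha,2).
\]
Finally, put $\la_\pm=(1\pm\sqrt y)^2$ and
\[
\varphi(x)=\begin{cases}\la_+,&x\le1+\sqrt y,\\ x+yx/(x-1),&x>1+\sqrt y.\end{cases}
\]
This is the outlier map of the spiked population model; see Baik and Silverstein \cite{bs}.

\subsection{The cost of simultaneous extremes}
For finitely supported real arrays $x=(x_{it})$ and $z=(z_{it})$ define, with $\infty\cdot0=0$,
\[
\cost(x,z)=\sum_{i,t}\big(a_+x_{it}^++a_-x_{it}^-+b_+z_{it}^++b_-z_{it}^-\big),\qquad
h_{it}=\sum_{k,l}\psi_{kl}\,x_{i-k,t-l}+z_{it}.
\]
By (A2), any fixed finite collection of the variables $\eta_{it}/\ell$, $\zeta_{it}/\ell$ satisfies the large deviation principle with speed $\ell$ and good rate function $\cost$. So the configuration $(\eta,\zeta)\approx(x,z)\ell$ has probability about $n^{-\cost(x,z)}$, and it gives $|X_{it}|\approx n^{h_{it}}$.

For a finite set $A\subset\mathbb Z$ of rows consider the linear program
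\begin{equation}\label{eq:kappa}
\kappa(A)=\inf\big\{\cost(x,z):\ h_{i0}\ge1\ \text{ and }\ h_{i0}\ge h_{it}\ \text{ for all } i\in A,\ t\in\mathbb Z\big\}.
\end{equation}
The first constraint describes a joint exceedance, as in \cite{jd16,jd18}. The second comes from self-normalization: an observation counts only if its own row contains no much larger one. Put $\kappa_m=\inf_{|A|=m}\kappa(A)$. A group of neighboring rows can be placed in about $n^\beta$ positions, and several distant groups may peak at the same time. This leads to
\begin{equation}\label{eq:gamma}
\gamma_k=\min\Big\{\sum_{j=1}^s(\theta\kappa_{m_j}-\beta):\ s\ge1,\ m_j\ge1,\ m_1+\cdots+m_s=k\Big\}.
\end{equation}
We have $h_{it}\le\cost(x,z)/\alpha$, with equality for a suitable single shock. Hence $\alpha=\kappa_1\le\kappa_2\le\cdots$. Moreover,
\begin{equation}\label{eq:norms}
\|x\|_{1}+\|z\|_{1}+\|h\|_{2}\le C\cost(x,z),
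\end{equation}
so that $\kappa_m\ge c\sqrt m$.

\section{Regime (1): $\alpha>2$ or $\beta<1$}\label{sec:r1}
In this section we assume $\theta\alpha>\beta$, which is the condition in the title. Then $(\gamma_k)$ is positive, non-decreasing and unbounded, and we can define
\[
k_*=\max\big(\{1\}\cup\{k:\gamma_k<1\}\big).
\]
Rescaling $Z$ changes neither $\bR$ nor $b_\pm$, so we assume $\P(|Z|\le1)\ge1/2$. We put $W_{it}=\sigma_{it}\max(|Z_{it}|,1)$. A \emph{line} is a row or a column of the $p\times n$ array.

\subsection{Local approximation of the volatility field}
For $F\subset\mathbb Z^2$ define $\sigma^F_{it}$ and $X^F_{it}$ by restricting the sum in \eqref{eq:model} to $(k,l)\in F$. Let $\Delta(F)=\max_{i\le p,t\le n}|\log\sigma_{it}-\log\sigma_{it}^F|$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item For $0<q<\alpha$ we have $\E|Z|^q<\infty$ and $\sup_F\E[(\sigma^F)^q]<\infty$.
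\item For $\vep>0$ and every sufficiently large finite $F$, whp $\Delta(F)\le\vep\ell$.
\item There are sets $F_n$ with $|F_n|\le\ell^C$ such that whp $\Delta(F_n)\le1/\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is $s_0>0$ such that $1\le\E[\ex^{s\eta}]\le\ex^{Cs^2}$ for $|s|\le s_0$. Hence
\[
\E\big[(\sigma/\sigma^F)^s\big]\le\exp\Big(Cs^2\sum_{F^c}\psi_{kl}^2\Big)\qquad\text{if }\ |s|\sup_{F^c}|\psi_{kl}|\le s_0 .
\]
Each factor $\E[\ex^{q\psi_{kl}\eta}]$ is finite and at least one, so (1) follows. For (2) use Markov's inequality with $s=\pm3/\vep$ and a union bound over the $O(n^2)$ sites. For (3) take $F_n=\{(k,l):|\psi_{kl}|\ge\ell^{-7/(2-r)}\}$. By (A1), $|F_n|\le\ell^C$ and $\sum_{F_n^c}\psi_{kl}^2\le C\ell^{-7}$, so we may use $s=\pm\ell^3$.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $\xi$ be one of the fields $\sigma$, $|X|$, $W$. Let $0<q<\alpha$ and $u=u_n\to\infty$. Then whp, uniformly over all lines $\mathcal L$,
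\[
\Big|\sum_{(i,t)\in\mathcal L}(\xi_{it}\wedge u)^q-|\mathcal L|\,\E[\xi^q]\Big|\le o(1)\,|\mathcal L|+u^q\ell^C .
\]
\end{lemma}
\begin{proof}
Replacing $\sigma$ by $\sigma^{F_n}$ changes each summand by a factor $1+O(1/\ell)$, whp. The mean of the new summands tends to $\E[\xi^q]$ by uniform integrability. Each of them shares innovations with at most $|F_n|^2$ others. Hence a line splits into at most $\ell^C$ classes of independent summands. By Bernstein's inequality, the sum over a class deviates from its mean $\mu$ by more than $\mu/\ell+u^q\ell^3$ with probability at most $2\ex^{-c\ell^2}$. Now sum over the classes.
\end{proof}

\begin{lemma}\label{lem:rows}
For every $\vep>0$, whp $\min_{i\le p}\sqrt{S_i}\ge n^{\theta-\vep}$. If $\alpha>2$, then whp $\min_{i\le p}S_i\ge cn$.
\end{lemma}
\begin{proof}
For $\alpha>2$ apply Lemma~\ref{lem:lines} with $q=2$ and $u=n^{1/4}$. Let $\alpha<2$ and let $F$ be large and finite. A single shock shows that $\P(|X^F|>x)\ge x^{-\alpha-o(1)}$. Every row contains $cn$ independent copies of $X^F$. The probability that none exceeds $n^{\theta-\vep/2}$ in modulus is at most $\exp(-n^{c})$. Conclude by Lemma~\ref{lem:local}(2).
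\end{proof}

\subsection{Simultaneous extremes}
Let $D_k(\vep)$ be the number of columns of $\bY$ having at least $k$ entries with $|Y_{it}|>n^{-\vep}$. Let $D_k^*(\vep)$ be the number of columns having at least $k$ entries with $Y_{it}^2\ge1-n^{-\vep}$. These two very different requirements turn out to have the same cost.

\begin{proposition}\label{prop:count}
Let $k\ge1$ and $\delta>0$. For all sufficiently small $\vep>0$:
\begin{enumerate}
\item whp $D_k(\vep)\le n^{1-\gamma_k+\delta}$;
\item if $\gamma_k<1$, then whp $D^*_k(\vep)\ge n^{1-\gamma_k-\delta}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For real $\vep$, call $(x,z)$ \emph{$\vep$-feasible} for $A$ if $h_{i0}\ge\theta+\vep$ and $h_{i0}\ge h_{it}+\vep$ for all $i\in A$ and $t\ne0$. By homogeneity, $\theta\kappa(A)$ is the infimum of the cost over $0$-feasible pairs. We first show:
\begin{enumerate}
\item[(R)] If $|A|\le k$ and $0<\vep\le\theta/4$, then a $(-\vep)$-feasible pair of cost at most $K$ can be made $\vep$-feasible at an extra cost of at most $C(k,K)\,\vep$.
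\end{enumerate}
If $b_+<\infty$, raise $z_{i0}$ by $2\vep$ for $i\in A$. Otherwise $b_-<\infty$. Lower $z_{it}$ by $2\vep$ at the sites with $i\in A$, $t\ne0$ and $h_{it}>\theta/4$; their number is bounded by \eqref{eq:norms}. Then multiply the pair by $(\theta+\vep)/(\theta-\vep)$. This proves (R). Applied to $k$ single shocks in distant rows, it shows that $\kappa_k<\infty$.

\smallskip
(1) Given $\vep$, choose $F=[-m,m]^2$ so large that Lemma~\ref{lem:local}(2) holds and $|\psi_{kl}|\le\vep$ off $F$. Put $w=(\lceil1/\vep\rceil+1)(2m+1)$. By Lemma~\ref{lem:rows}, whp every site with $|Y_{it}|>n^{-\vep}$ satisfies
\begin{equation}\label{eq:Eit}
|X^F_{it}|\ge n^{\theta-3\vep}\qquad\text{and}\qquad|X^F_{it}|\ge n^{-3\vep}|X^F_{is}|
\end{equation}
for $1\le s\le n$. Since $\theta\alpha>\beta$ and $\vep$ is small, Markov's inequality shows that whp no such site lies in the first or last $w$ columns. For the other columns let $E_{it}$ be the event that \eqref{eq:Eit} holds for $|s-t|\le w$. We claim that for each fixed $A$ with $|A|\le k$,
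\begin{equation}\label{eq:cluster}
\P\Big(\bigcap_{i\in A}E_{it}\Big)\le n^{-\theta\kappa_{|A|}+C\vep+o(1)},
\end{equation}
where $C$ does not depend on $\vep$, $m$ or $A$.

Take $t=0$, and define $h^F$ like $h$ with the filter restricted to $F$. By the large deviation upper bound, we have to bound from below the cost of a finitely supported pair with
\[
h^F_{i0}\ge\theta-3\vep,\qquad h^F_{i0}\ge h^F_{is}-3\vep,\qquad i\in A,\ |s|\le w .
\]
We may assume that this cost is at most $\theta\kappa_k$. By \eqref{eq:norms}, one of the strips
\[
\{(i,s):\ j(2m+1)<|s|\le(j+1)(2m+1)\},\qquad1\le j\le\lceil1/\vep\rceil,
\]
carries entries of $(x,z)$ of total modulus at most $C\vep$. Let $w'=j(2m+1)$ for this $j$, and set all entries with $|s|>w'$ to zero. The cost does not increase. The value $h^F_{is}$ changes by at most $C\vep$ for $|s|\le w'+m$, and it becomes zero for larger $|s|$. Passing from $h^F$ to $h$ causes a further error of at most $\vep\|x\|_1\le C\vep$. The new pair is therefore $(-C\vep)$-feasible, and (R) gives \eqref{eq:cluster}.

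Split a set of $k$ rows into groups at the gaps larger than $2m$. The events belonging to different groups are independent. A group has one of finitely many shapes and one of at most $p$ positions. By \eqref{eq:cluster} and \eqref{eq:gamma}, the expected number of columns in which $k$ of the events $E_{it}$ occur is at most $n^{1-\gamma_k+C\vep+o(1)}$. Markov's inequality proves (1).

\smallskip
(2) We may assume $\delta<1-\gamma_k$. By \eqref{eq:gamma} and (R), for small $\vep$ there are sets $A_1,\dots,A_s$ of total size $k$ and $5\vep$-feasible pairs $(x^j,z^j)$ for them such that
\[
\sum_{j=1}^s\big(\cost(x^j,z^j)-\beta\big)\le\gamma_k+\delta/2 .
\]
Choose $F=[-m,m]^2$ so large that Lemma~\ref{lem:local}(2) holds and $|h-h^F|\le\vep/4$ for all these pairs. Choose $w$ such that the supports of the pairs and the sets $A_j\times\{0\}$ lie in $[-w+m,w-m]^2$.

Tile the array with translates of the box $[-w-m,w+m]^2$, discarding incomplete boxes. This gives at least $cn$ time strips. Divide the boxes of each strip into $s$ groups of at least $cp$ boxes. Say that a box has \emph{type $j$} if all variables $\eta/\ell,\zeta/\ell$ in it are within $\vep'$ of the corresponding translate of $(x^j,z^j)$. Here $\vep'>0$ is small in terms of $\vep$ and $F$. Call a strip \emph{good} if, for every $j$, its $j$th group contains a box of type $j$.

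A box has type $j$ with probability at least $n^{-\cost(x^j,z^j)-o(1)}$, and $\cost(x^j,z^j)\ge\theta\alpha>\beta$. Hence the number of good strips is binomial with mean $\mu_n\ge n^{1-\gamma_k-\delta/2-o(1)}$.

Condition on all innovations $\eta,Z$ with time index in a good strip, and let $t$ be its central column. The translates of the sets $A_j$ provide $k$ rows $i$ with
\[
|X^F_{it}|\ge n^{\theta+4\vep},\qquad|X^F_{it'}|\le n^{-4\vep}|X^F_{it}|\quad\text{for }0<|t'-t|\le w .
\]
If $|t'-t|>w$, the variables $\eta,\zeta$ of the strip which enter $X^F_{it'}$ are at most $\vep'\ell$ in modulus. Thus $|X^F_{it'}|\le n^{\vep/4}\widetilde X_{it'}$, where $\widetilde X_{it'}$ is $|X_{it'}^F|$ with these variables set to zero. The $\widetilde X_{it'}$ are independent of the strip. By Lemma~\ref{lem:local}(1), for $q<1/\theta$ close to $1/\theta$,
\[
\P\Big(\sum_{t'}\widetilde X_{it'}^2>n^{2\theta+\vep/2}\Big)\le n^{-q(\theta+\vep/4)}\sum_{t'}\E[\widetilde X_{it'}^q]\to0 .
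\]
So, with conditional probability tending to one uniformly, all $k$ rows satisfy
\[
\sum_{t'\ne t}(X^F_{it'})^2\le Cn^{-7\vep}(X^F_{it})^2 .
\]
The expected number of good strips in which this fails is $o(\mu_n)$. Hence whp it holds in at least $\mu_n/2$ strips. Returning from $X^F$ to $X$ costs a factor $n^{4\vep}$ at most, and (2) follows.
\end{proof}

\subsection{Eigenvalues of the sample correlation matrix}
Fix a small $\vep>0$ and put $u=n^{\theta-\vep}$. Call the site $(i,t)$ \emph{large} if $W_{it}>u$. If $\alpha>2$, let $\Gamma$ be the set of rows containing a large site. If $\alpha<2$, let $\Gamma=\{1,\dots,p\}$. We write $\bY_\Gamma$ for the corresponding rows of $\bY$, and $\bR_\Gamma=\bY_\Gamma\bY_\Gamma'$. Define
\[
\oY=\big(Y_{it}\,\1(W_{it}>u,\ |Y_{it}|>n^{-2\vep})\big)_{i\in\Gamma,\,t\le n},
\]
and let $\bT$ be the matrix $\oY\,\oY'$ with its diagonal replaced by ones. It is non-negative definite. If $d_t$ is the number of non-zero entries in column $t$ of $\oY$, the Cauchy--Schwarz inequality gives
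\begin{equation}\label{eq:form}
\bv'(\bT-\bI)\bv=\sum_t\Big[\Big(\sum_iv_i\overline Y_{it}\Big)^2-\sum_iv_i^2\overline Y_{it}^2\Big]\le\sum_iv_i^2\sum_t(d_t-1)\overline Y_{it}^2 .
\end{equation}
In the same way, a matrix whose rows have length at most one has squared norm at most the largest number of non-zero entries in a column.

\begin{theorem}\label{thm:approx}
For all sufficiently small $\vep$, we have $\|\bR_\Gamma-\bT\|\stp0$, whp $\|\bT\|\le C$, and
\[
\max_{j\le p}\big|\max(\la_j(\bR),\la_+)-\varphi(\la_j(\bR_\Gamma))\big|\stp0,
\]
where $\la_j(\bR_\Gamma)=0$ for $j>|\Gamma|$.
\end{theorem}
\begin{proof}
The bound on $\|\bT\|$ follows from \eqref{eq:form} and Proposition~\ref{prop:count}(1), applied to some $k$ with $\gamma_k>1$.

We condition on the large entries, as is common for heavy-tailed matrices; see, e.g., Aggarwal \cite{agg}. Let $\mathcal F$ be generated by the volatility field, the set of large sites and the values of $Z$ at these sites. Write $(X_{it})=\bA+\bM+\bB$. Here $\bA$ consists of the entries at large sites, $\bM$ of the conditional means of the other entries, and $\bB$ is the remainder. Given $\mathcal F$, the entries of $\bB$ are independent, centered and bounded by $2u$.

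At a site which is not large we have $\sigma_{it}\le u$, and $Z_{it}$ is conditioned on the event $|Z_{it}|\le u/\sigma_{it}$ of probability at least $1/2$. Let $q<\alpha$ be close to $\alpha$, and put $q'=\min(q,2)$. Using $\E[Z]=0$ when $\alpha>1$, we obtain
\begin{equation}\label{eq:cond}
|M_{it}|\le Cu^{1-q}(\sigma_{it}\wedge u)^q,\qquad\E[B_{it}^2\mid\mathcal F]\le Cu^{2-q'}(\sigma_{it}\wedge u)^{q'} .
\end{equation}
Put $N=1+nu^{-q}$. Choosing first $\vep$ and then $q$, we can ensure that $pu^{-q}\le n^{-c}$ and $N\le2n^{\alpha'\vep}$ for some $\alpha'<2$. By Lemma~\ref{lem:lines}, whp the sum of $(W_{it}/u\wedge1)^q$ is at most $N\ell^C$ in every row and at most $\ell^C$ in every column. The same bounds then hold for the numbers of large sites. All estimates below hold whp.

Let $\widehat\bA=\diag(S_i^{-1/2})\bA$, restricted to the rows in $\Gamma$. The squared norm of a matrix is at most the product of its largest absolute row sum and its largest absolute column sum. Together with the observation after \eqref{eq:form}, this yields
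\begin{equation}\label{eq:pieces}
\|\bM\|\le u\sqrt N\,\ell^C\le n^{\theta-c},\qquad\|\widehat\bA\|\le\ell^C,\qquad\|\widehat\bA-\oY\|^2\le\sqrt N\,n^{-2\vep}\ell^C\le n^{-c}.
\end{equation}

\emph{The case $\alpha<2$.} By \eqref{eq:cond} and the matrix Bernstein inequality \cite{tropp}, $\|\bB\|\le u\sqrt N\ell^C\le n^{\theta-c}$. Lemma~\ref{lem:rows} and \eqref{eq:pieces} give $\|\bY-\oY\|\le n^{-c}$, hence $\|\bR-\oY\,\oY'\|\stp0$. Since $\bR$ has unit diagonal, $\|\bR-\bT\|\stp0$. The last assertion is trivial here, because $y=0$ and $\varphi(x)=\max(x,1)$.

\emph{The case $\alpha>2$.} The expected number of large sites is at most $Cnpu^{-q}$. Therefore $\Gamma$, and the set $J$ of columns containing a large site, have at most $n^{1-c}$ elements. Choose $q_1\in(2,\alpha)$ with $q_1(1/2-\vep)<1$. By Lemma~\ref{lem:lines} and H\"older's inequality, for every line $\mathcal L$ and every $\mathcal K\subset\mathcal L$,
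\begin{equation}\label{eq:ui}
\sum_{\mathcal L}(W_{it}\wedge u)^{q_1}\le Cn,\qquad\sum_{\mathcal K}(W_{it}\wedge u)^2\le Cn\,(|\mathcal K|/n)^{1-2/q_1}.
\end{equation}

Consider first the rows in $\Gamma$. By \eqref{eq:cond} and \eqref{eq:ui}, the variances in any line of the submatrix $\bB_{\Gamma\times J}$ add up to at most $n^{1-c}$. Matrix Bernstein gives $\|\bB_{\Gamma\times J}\|\le n^{1/2-c}$. Since $\widehat\bA$ is supported on the columns $J$, it follows that $\|\widehat\bA\bB_\Gamma'\|/\sqrt n\stp0$.

Given $\mathcal F$, the columns $\mathbf b_t$ of $\bB_\Gamma/\sqrt n$ are independent, and $\sum_t\E[\mathbf b_t\mathbf b_t'\mid\mathcal F]$ is a bounded diagonal matrix. By \eqref{eq:ui} and the scalar Bernstein inequality, $|\mathbf b_t|^2\le n^{-c}$ outside an event of conditional probability at most $\exp(-n^c)$. After truncation at this level, matrix Bernstein shows that $\bB_\Gamma\bB_\Gamma'/n$ is within $o_\P(1)$ of that diagonal matrix. In view of \eqref{eq:pieces} and $\min_iS_i\ge cn$, the matrix $\bR_\Gamma-\oY\,\oY'$ is diagonal up to an error of norm $o_\P(1)$. Hence $\|\bR_\Gamma-\bT\|\stp0$.

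For the other rows, put $\bB_0=\bB_{\Gamma^c}/(n\E[X^2])^{1/2}$. For $i\notin\Gamma$ we have
\[
\E[B_{it}^2\mid\mathcal F]=(1+o(1))\,\sigma_{it}^2\,\E[Z^2]\qquad\text{uniformly on }\{\sigma_{it}\le\sqrt u\}.
\]
By \eqref{eq:ui}, the sites with $\sigma_{it}>\sqrt u$ contribute $o(n)$ to the sum of $(\sigma_{it}\wedge u)^2$ over any line. So do the rows in $\Gamma$ to the sum over any column. Lemma~\ref{lem:lines} with exponent 2 and \eqref{eq:ui} now show that the conditional variances of $\bB_0$ satisfy \eqref{eq:profile}. The same lemma gives $S_i\sim n\E[X^2]$ uniformly in $i\notin\Gamma$. Since $\|\bB_0\|=O_\P(1)$ by Proposition~\ref{prop:spike}, we get
\begin{equation}\label{eq:regular}
\|\bY_{\Gamma^c}-\bB_0\|\stp0 .
\end{equation}
Given $\mathcal F$, the matrices $\bB_0$ and $\bY_\Gamma$ are independent. We may thus apply Proposition~\ref{prop:spike}(2) conditionally on $\mathcal F$ and $\bY_\Gamma$, with $\bY_\Gamma$ as the deterministic block. This proves the last assertion.
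\end{proof}

We can now state the main result. Let $N_n(x)$ be the number of eigenvalues of $\bR$ larger than $x$.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A4)}, and that $\alpha>2$ or $\beta<1$.
\begin{enumerate}
\item Let $k\ge2$ and $\varphi(k-1)<x<\varphi(k)$. If $\gamma_k>1$, then whp $N_n(x)=0$. If $\gamma_k<1$, then
\[
\frac{\log N_n(x)}{\log n}\stp1-\gamma_k .
\]
\item If $\gamma_{k_*+1}\ne1$, then $\la_1(\bR)\stp\varphi(k_*)$.
\item Let $y<1$. Then $\la_p(\bR)\stp\la_-$ if $\gamma_2>1$, and $\la_p(\bR)\stp0$ if $\gamma_2<1$.
\item Let $\gamma_{k_*+1}\ne1$ and $k_*>1+\sqrt y$, and let $\bV$ be a unit eigenvector for $\la_1(\bR)$. For each $\delta>0$ there is a random set $\Gamma_*$ of rows, whp of size at most $n^{1-\gamma_{k_*}+\delta}$, such that
\[
\sum_{i\in\Gamma_*}V_i^2\stp\omega:=\frac{1-y/(k_*-1)^2}{1+y/(k_*-1)} .
\]
\end{enumerate}
\end{theorem}
\begin{remark}
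The set $\Gamma_*$ consists of the rows which take part in a $k_*$-fold simultaneous extreme. The constant $\omega$ is the overlap found by Paul \cite{paul} for a true population spike of size $k_*$.
\end{remark}
\begin{proof}
(1) If $\bv$ is orthogonal to the columns of $\oY$ with $d_t\ge k$, these columns contribute non-positive terms to the middle expression in \eqref{eq:form}. Then $\bv'\bT\bv\le(k-1)|\bv|^2$. So at most $D_k(2\vep)$ eigenvalues of $\bT$ exceed $k-1$. By Theorem~\ref{thm:approx}, whp $N_n(x)\le D_k(2\vep)$. Proposition~\ref{prop:count}(1) gives both upper bounds.

Let $\gamma_k<1$. For each of the $D^*=D_k^*(\vep)$ columns $t$ choose $k$ rows with $Y_{it}^2\ge1-n^{-\vep}$. These sets of rows are disjoint, and whp they lie in $\Gamma$ by Lemma~\ref{lem:rows}. Let $\mathbf f_t=k^{-1/2}\sum_i\operatorname{sign}(Y_{it})\be_i$, where $i$ runs through the rows chosen for $t$. The vectors $\mathbf f_t$ are orthonormal, and $\mathbf f_t'\bR_\Gamma\mathbf f_t\ge k(1-n^{-\vep})$. Hence the $D^*$ largest eigenvalues of $\bR_\Gamma$ have average at least $k-o(1)$. They are bounded by $C$, so for each fixed $\tau<k$ at least $cD^*$ of them exceed $\tau$. Choose $\tau$ with $\varphi(\tau)>x$. Then whp $N_n(x)\ge cD^*$, and Proposition~\ref{prop:count}(2) applies.

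(2) By the definition of $k_*$ we have $\gamma_{k_*+1}>1$. Part (1) gives the upper bound, and also the lower bound if $\varphi(k_*)>\la_+$. It remains to see that $\la_1(\bR)\ge\la_+-o_\P(1)$. For $y=0$ this holds because the diagonal of $\bR$ consists of ones. For $y>0$ it follows from \eqref{eq:regular}, Proposition~\ref{prop:spike}(3) and interlacing.

(3) If $\gamma_2<1$, then whp $D_2^*(\vep)\ge1$. Two rows of $\bY$ are then asymptotically collinear, so $\la_p(\bR)\stp0$. If $\gamma_2>1$, then whp $\bT=\bI$, so $\|\bR_\Gamma-\bI\|\stp0$. This settles the case $\alpha<2$. For $\alpha>2$ apply Proposition~\ref{prop:spike}(1) with $w\in[0,1-\sqrt y)$. The corresponding points $z$ fill $[0,\la_-)$, and compactness gives $\la_p(\bR)\ge\la_--o_\P(1)$. The reverse inequality follows as in (2).

(4) Write $k=k_*$. Whp $\max_td_t\le k$, and the proof of (1) shows that $\la_1(\bR_\Gamma)\stp k$. We claim that the restriction $\bV_\Gamma$ satisfies
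\begin{equation}\label{eq:vec}
|\bV_\Gamma|^2\stp\omega,\qquad\bV_\Gamma'\bR_\Gamma\bV_\Gamma\stp k\,\omega .
\end{equation}
This is clear for $\alpha<2$, so let $\alpha>2$. For $a<k$ let $\Pi_a$ be the spectral projection of $\bR_\Gamma$ on $(a,\infty)$, and consider the convex function
\[
g_n(s)=\la_1\big(\bY'\bY+s\,\bY_\Gamma'\Pi_a\bY_\Gamma\big).
\]
Apply Proposition~\ref{prop:spike}(2) with the block $(\bI+s\Pi_a)^{1/2}\bY_\Gamma$. It gives $g_n(s)\stp\varphi((1+s)k)$ for all $s$ near zero. Testing with the unit vector $\bY'\bV/\sqrt{\la_1(\bR)}$ shows that $\la_1(\bR)|\Pi_a\bV_\Gamma|^2$ is a subgradient of $g_n$ at zero. By convexity it converges to $k\varphi'(k)=\omega\varphi(k)$. Taking $a<0$, and then $a$ close to $k$, we obtain \eqref{eq:vec}.

Let $\Gamma_*$ be the set of rows of $\oY$ with a non-zero entry in a column with $d_t=k$. Then $|\Gamma_*|\le kD_k(2\vep)$, which gives the bound on its size. By \eqref{eq:form},
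\[
\bV_\Gamma'\bT\bV_\Gamma-(k-1)|\bV_\Gamma|^2\le\sum_{i\in\Gamma_*}V_i^2\le|\bV_\Gamma|^2 .
\]
Both bounds tend to $\omega$ by \eqref{eq:vec} and Theorem~\ref{thm:approx}.
\end{proof}

\subsection{Some applications}\label{sec:appl}
\subsubsection{Consistency}
Let $y=0$. We have $\gamma_2=\min(2\theta\alpha-2\beta,\,\theta\kappa_2-\beta)$. By Theorem~\ref{thm:main}, $\|\bR-\bI\|\stp0$ if
\[
\beta<\min(\theta\alpha-1/2,\ \theta\kappa_2-1),
\]
and this convergence fails under the reverse strict inequality. The admissible dimension therefore depends on the joint tail of two series as well as on the marginal tail.

\subsubsection{Moving averages}
Let $Z$ be Gaussian, let $\psi_{k0}=1$ for $1\le k\le q$, and let all other coefficients vanish. For $q=18$ this is the filter simulated in \cite[Section 5]{jmrx}. One shock covers $q$ consecutive rows. On the other hand, any $m$ rows include $\lceil m/q\rceil$ rows no two of which share an innovation. Hence
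\[
\kappa_m=\alpha\lceil m/q\rceil,\qquad\gamma_k=\lceil k/q\rceil(\theta\alpha-\beta).
\]
If $1/(\theta\alpha-\beta)$ is not an integer, then $k_*=\max(1,q\lfloor1/(\theta\alpha-\beta)\rfloor)$. For $q=1$ and $\beta=1$ we recover the thresholds $2+2/k$ of \cite{li}. For $\beta=1$ and $3<\alpha<4$ we get $\la_1(\bR)\stp\varphi(q)$, which is arbitrarily large. In contrast, $\alpha>4$ implies $\gamma_1>1$, hence $\la_1(\bR)\stp\la_+$ for every filter. The threshold for the whole class of models is thus $\alpha=4$, as it is for the covariance matrix.

\subsubsection{Asymptotically independent components}
Let $Z$ be Gaussian, let $\psi_{k0}=\chi^k$ for $k\ge0$ with $0<\chi<1$, and let all other coefficients vanish. The components are asymptotically independent, and for fixed $p$ the limit of the sample covariance matrix in \cite{jmrx} is diagonal. For $m$ consecutive rows use shocks of sizes $1,1-\chi,\dots,1-\chi$. This is optimal: for any rows $i_1<\dots<i_m$, no $x_{i0}$ has a coefficient larger than one in $(1-\chi)\sum_{j<m}h_{i_j0}+h_{i_m0}$. Therefore
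\[
\kappa_m=\alpha\big(1+(m-1)(1-\chi)\big),\qquad\gamma_k=\theta\alpha-\beta+(k-1)\min\big(\theta\alpha-\beta,\ \theta\alpha(1-\chi)\big).
\]
Take $\alpha=3$, $\chi=0.9$ and $y=1/4$. Then $\gamma_k=0.5+0.15(k-1)$ and $k_*=4$. The population correlation matrix is the identity and $\la_+=9/4$. Nevertheless $\la_1(\bR)\stp13/3$ and $\la_p(\bR)\stp0$, and $n^{0.35+o(1)}$ eigenvalues exceed any fixed $x\in(9/4,5/2)$.

\section{Regime (2): $\alpha<2$ and $p\asymp n$}\label{sec:r2}
Now $\theta\alpha=\beta$, so that $\gamma_k=0$ for all $k$, and logarithmic factors in the tails matter. We consider the case in which the volatility dominates the tail. Assume that $(\psi_{kl})$ is non-negative and finitely supported with $\max\psi_{kl}=1$, and that for some real $\rho$,
\begin{equation}\label{eq:rho}
\P(\eta>x)=x^{\rho-1+o(1)}\,\ex^{-\alpha x},\qquad x\to\infty .
\end{equation}
As in \cite{jmrx}, let $\Lambda=\{(k,l):\psi_{kl}=1\}$. For a finite non-empty set $A$ of rows let
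\[
\Lambda_A=\{(j,s):\ \psi_{i-j,-s}=1\ \text{ for all } i\in A\}.
\]
This set indexes the innovations which enter every $\sigma_{i0}$, $i\in A$, with full weight.

\begin{theorem}\label{thm:log}
In addition to the conditions above, assume that $\alpha<2$, $y>0$, $b_+>\alpha$ and that $Z$ is symmetric. Then
\[
\frac{\log\log n}{\log n}\,\la_1(\bR)\stp c_*:=\max_{A:\ \Lambda_A\ne\emptyset}\ \frac{|A|}{1+\rho^+\,(|\Lambda|-|\Lambda_A|)} .
\]
\end{theorem}
\begin{proof}
Choose $m$ such that entries at distance at least $m$ in either coordinate involve disjoint sets of innovations. Let $e(d)=\rho-1+(d-1)\rho^+$ and $a_n=(n\ell^{e(|\Lambda|)})^{1/\alpha}$. By Lemma~\ref{lem:tail}, for fixed real $s$,
\begin{equation}\label{eq:marg}
\P(|X|>a_n\ell^s)=n^{-1}\ell^{-\alpha s+o(1)} .
\end{equation}
Bound $\min_{i\in A}|X_{i0}|$ by the geometric mean. In its logarithm the innovations in $\Lambda_A$ have coefficient one. The sum of the other terms has an exponential moment of some order larger than $\alpha$. Lemma~\ref{lem:tail} and the definition of $c_*$ give
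\begin{equation}\label{eq:joint}
\P\Big(\min_{i\in A}|X_{i0}|>a_n\ell^s\Big)\le n^{-1}\ell^{-\alpha s+1-|A|/c_*+o(1)} .
\end{equation}
This also holds if $\Lambda_A=\emptyset$, since the probability is then $O(n^{-1-c})$. All coefficients in the logarithm of the geometric mean are $O(1/|A|)$. So there is $K$ such that the probability is $O(n^{-3})$ when $|A|=K$.

\smallskip
\emph{Upper bound.} Fix a small $\vep>0$. Write $\bY=\bY_1+\bY_2$, where $\bY_1$ consists of the entries of modulus at most $\ell^{-\vep}$. The variables $X_{is}$, $s\equiv t\pmod m$, are iid, whence $\E[Y_{it}^2]\le C/n$. Apply Bernstein's inequality to each residue class of rows modulo $m$. Whp all columns of $\bY_1$ have squared length at most $C\ell^{1-2\vep}$.

Given the moduli, the signs of the entries are iid and symmetric. By Bandeira and van Handel \cite[Theorem 3.1, Corollary 3.2]{bvh}, the expected norm of such a matrix is at most a constant times the sum of the largest length of a line and $\sqrt{\log n}$ times the largest modulus of an entry. Hence
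\[
\|\bY_1\|^2=O_\P(\ell^{1-2\vep})=o_\P(\ell/\log\ell).
\]
Next, $\|\bY_2\|^2$ is at most the largest number of non-zero entries in a column of $\bY_2$. Each such entry satisfies
\[
\text{(i) }\ |X_{it}|>a_n\ell^{-2\vep}\qquad\text{or}\qquad\text{(ii) }\ \sqrt{S_i}\le a_n\ell^{-\vep}.
\]

We first dispose of (ii). By \eqref{eq:marg}, for $s>0$,
\[
\P\Big(\max_{t'\le n:\ |t'-t|\ge m}|X_{it'}|\le a_n\ell^{-s}\Big)\le\exp\big(-\ell^{\alpha s-o(1)}\big).
\]
In particular, whp $\min_i\sqrt{S_i}\ge a_n\ell^{-2/\alpha}$. An entry of type (ii) then has $|X_{it}|>a_n\ell^{-\vep-2/\alpha}$, while the maximum above is at most $a_n\ell^{-\vep}$. These two events are independent and concern row $i$ only. Their intersection has probability at most $n^{-1}\exp(-\ell^{\alpha\vep/2})$. The probability that it occurs for $j$ rows of one residue class in a given column is at most $(C\exp(-\ell^{\alpha\vep/2}))^j$. Thus whp every column has at most $C\ell^{1-\alpha\vep/2}=o(\ell/\log\ell)$ entries of type (ii).

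Let $U_t$ be the number of rows satisfying (i) in column $t$. Split these rows into clusters at the gaps of size at least $m$. Let $\Omega_t$ be the event that all clusters have fewer than $K$ elements. By the choice of $K$, whp $\Omega_t$ holds for all $t$. Put $\delta=3\alpha c_*\vep$ and $\xi=\ell^{(1-\delta)/c_*}$. Summing over the possible families of clusters, and using their independence and \eqref{eq:joint}, we get
\[
\E\big[\xi^{U_t}\1_{\Omega_t}\big]\le\exp\Big(\sum_A\xi^{|A|}\,\P\Big(\min_{i\in A}|X_{it}|>a_n\ell^{-2\vep}\Big)\Big)\le\exp\big(\ell^{1-\alpha\vep+o(1)}\big)=n^{o(1)} .
\]
Here $A$ runs through the $O(n)$ possible clusters with fewer than $K$ elements. By Markov's inequality and a union bound, whp
\[
\max_tU_t\le\frac{1+\delta}{1-\delta}\,c_*\,\frac{\ell}{\log\ell}.
\]
Since $\vep$ is arbitrary, the upper bound follows.

\smallskip
\emph{Lower bound.} Let $A$ attain $c_*$, and put $\nu=\rho^+(|\Lambda|-|\Lambda_A|)$. Choose $w$ such that the innovations in $\Lambda_A$ do not enter $X_{is}$ for $|s|>w$. Take a box containing all innovations which enter $X_{is}$ for $i\in A$, $|s|\le w$. Let $E$ be the event that
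\begin{itemize}
\item the $\eta$'s in $\Lambda_A$ are non-negative and their sum exceeds $\log(a_n\ell^\vep)$;
\item in the box, the other $\eta$'s lie in $[-K_1,K_1]$ and all $\zeta$'s lie in $[-K_2,K_2]$;
\item $|Z_{is}|\le\vep'|Z_{i0}|$ for $i\in A$ and $0<|s|\le w$.
\end{itemize}
First choose $K_1$ with $\P(|\eta|\le K_1)>0$. On $E$ we have $\sigma_{is}\le C(K_1)\sigma_{i0}$ for $i\in A$, $|s|\le w$. Next choose $\vep'$ so small that $\sum_{0<|s|\le w}X_{is}^2\le\vep X_{i0}^2$ on $E$. By (A2), $\zeta$ is unbounded, so the conditions on $Z$ have positive probability for large $K_2$. On $E$ we also have $|X_{i0}|\ge ca_n\ell^\vep$ for $i\in A$. Lemma~\ref{lem:tail} gives $\P(E)=n^{-1}\ell^{-\nu-\alpha\vep+o(1)}$.

Tile the array with translates of the box. There are of order $n$ time strips, each with of order $n$ boxes. The number of boxes of a strip in which $E$ occurs is binomial with mean $\ell^{-\nu-\alpha\vep+o(1)}$. It equals
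\[
j_n=\Big\lfloor\frac{(1-\vep)\,\ell}{(1+\nu+\alpha\vep)\log\ell}\Big\rfloor
\]
with probability $\exp(-(1+\nu+\alpha\vep+o(1))\,j_n\log\ell)=n^{-1+\vep+o(1)}$. Call such a strip good. The number of good strips is binomial with a mean tending to infinity.

Condition on the innovations in a good strip. Its $j_n$ boxes provide $j_n|A|$ rows which peak in the same column $t$. Let $i$ be one of them. The boundedly many $X_{is}$ with $|s-t|>w$ which depend on the strip are conditionally tight, by the second condition in $E$. The other entries outside the window are independent of the strip. By Lemma~\ref{lem:tail} and $\alpha<2$, with $x=a_n\ell^{\vep/2}$,
\[
\P(S_i>x^2)\le n\P(|X|>x)+nx^{-2}\,\E[X^2\1(|X|\le x)]\le\ell^{-\alpha\vep/2+o(1)} .
\]
Hence $Y_{it}^2\ge1-2\vep$ with conditional probability tending to one uniformly. Apply Markov's inequality first to the rows of a good strip and then to the good strips. Whp some good strip has this property in at least $(1-\vep)j_n|A|$ rows. For its column $t$,
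\[
\la_1(\bR)\ge\sum_iY_{it}^2\ge(1-3\vep)\,j_n|A| .
\]
Let $\vep\downarrow0$ to complete the proof.
\end{proof}

\begin{example}
Suppose $\rho\le0$, as for the convolution equivalent laws with tail $x^{-2}\ex^{-\alpha x}$. Then $c_*=\max_l|\{k:\psi_{kl}=1\}|$, the largest number of series which one shock hits at the same time with full weight. Suppose next $\rho\ge1$, as for exponential innovations. Since $|A-B|\ge|A|+|B|-1$ for finite non-empty sets of integers, $\Lambda_A\ne\emptyset$ implies $|\Lambda|-|\Lambda_A|\ge|A|-1$. Hence $c_*=1$ for every filter. For the moving average of order $q$ and $0\le\rho\le1$ we obtain $c_*=q/(1+\rho(q-1))$, which interpolates between the two cases.
\end{example}

\subsection*{Some conclusions}
For fixed $p$, the limit of the covariance matrix in \cite{jmrx} involves off-diagonal entries only through the maximal filter coefficients, and only under convolution equivalence. In Regime (1) the correlation matrix ignores the distinction between the two types of innovations, but it feels the smaller coefficients through \eqref{eq:kappa}. In Regime (2) only the maximal coefficients matter, and the type of the innovations is visible again.

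We have not treated $\alpha=2$, the case $\alpha<2$ with $\beta=1$ and $y=0$, or infinite filters in Regime (2). If $\gamma_{k_*+1}=1$, Theorem~\ref{thm:approx} still applies, but the limit of $\la_1(\bR)$ is not determined by (A2). Already for iid data it depends on finer properties of the tail \cite{li}.

\appendix
\section{Some random matrix theory}\label{app:A}
We use the following special case of Brailovskaya and van Handel \cite[Theorem 2.6]{brvh} combined with Bandeira et al.\ \cite[Theorem 2.1]{bbvh}.

\begin{theorem}\label{thm:free}
Let $\bH=\bH_0-\sum_j\xi_j\mathbf E_j$ have dimension $O(n)$. Here $\bH_0$ is deterministic and symmetric, and the $\mathbf E_j$ are distinct matrices of the form $\be_a\be_b'+\be_b\be_a'$, $a\ne b$. The $\xi_j$ are independent and centered, with variances $v_j$, $|\xi_j|\le n^{-c}$ and $\|\sum_jv_j\mathbf E_j^2\|\le C$. Put
\[
\bH_{\rm free}=\bH_0\otimes1-\sum_j\sqrt{v_j}\,\mathbf E_j\otimes s_j
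\]
for a free standard semicircular family $(s_j)$. Then for each $\delta>0$, whp the spectrum of $\bH$ lies in the $\delta$-neighborhood of the spectrum of $\bH_{\rm free}$.
\end{theorem}

\begin{proposition}\label{prop:spike}
Let $\bB$ have $O(n)$ rows and $n$ columns. Let its entries be independent, centered and bounded by $n^{-c}$, with variances $v_{it}$ such that, for some $s>1$,
\begin{equation}\label{eq:profile}
\max_i\Big|\sum_tv_{it}-1\Big|\to0,\qquad\max_t\Big|\sum_iv_{it}-y\Big|\to0,\qquad\max_i\sum_t(nv_{it})^s\le Cn .
\end{equation}
Let $\bA$ be a deterministic $m\times n$ matrix with $m=o(n)$ and $\|\bA\|\le C$. Let $\mathbf U$ consist of the rows of $\bB$ and $\bA$.
\begin{enumerate}
\item Let $w$ be real with $|w-1|>\sqrt y$ and $w\ne1-y$, and assume that $w$ stays bounded away from the spectrum of $\bA\bA'$. Then some fixed neighborhood of $z=w+yw/(w-1)$ whp contains no eigenvalue of $\mathbf U\mathbf U'$.
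\item $\max_j|\max(\la_j(\mathbf U\mathbf U'),\la_+)-\varphi(\la_j(\bA\bA'))|\stp0$, where $\la_j(\bA\bA')=0$ for $j>m$.
\item If $y>0$, each open subinterval of $(\la_-,\la_+)$ whp contains an eigenvalue of $\bB\bB'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We use a factorization on Fock space in the spirit of Lehner \cite{lehner}. Put $g_1=1/(w-1+y)$ and $g_2=(w-1+y)/(w-1)$, so that
\begin{equation}\label{eq:g}
z=wg_2,\qquad1/g_1=z-g_2,\qquad1/g_2=1-yg_1 .
\end{equation}
Define
\[
\bH=\begin{pmatrix}z\bI&0&-\bB\\0&z\bI&-\bA\\-\bB'&-\bA'&\bI\end{pmatrix},\qquad
\bG=\begin{pmatrix}g_1^{-1}\bI&0&0\\0&z\bI&-\bA\\0&-\bA'&g_2^{-1}\bI\end{pmatrix}^{-1}.
\]
The matrix $(z\bI-\mathbf U\mathbf U')^{-1}$ is a corner of $\bH^{-1}$. By Theorem~\ref{thm:free}, it suffices to show that $\|\bH_{\rm free}^{-1}\|\le C$.

Write $s_{it}=l_{it}+l_{it}^*$ with creation operators on the full Fock space. They satisfy $l_{it}^*l_{i't'}=\1((i,t)=(i',t'))$. Suppressing factors $\otimes1$, we have $\bH_{\rm free}=\E[\bH]-L-L^*$, where
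\[
L=\sum_{i,t}\sqrt{v_{it}}\,\mathbf E_{it}\otimes l_{it},\qquad L^*\bM L=\Phi(\bM):=\sum_{i,t}v_{it}\mathbf E_{it}\bM\mathbf E_{it}
\]
for every matrix $\bM$. In particular $\|L\|\le C$, and Theorem~\ref{thm:free} also gives $\|\bB\|\le C$ whp.

Say that $\bM$ has \emph{type} $(c_1,c_2)$ if it has bounded norm, is the direct sum of $c_1\bI$ on the first block and a matrix on the other two, and its last diagonal block differs from $c_2\bI$ by a matrix of rank $o(n)$. Then $\Phi(\bM)$ is diagonal, with entries $\sum_tv_{it}M_{tt}$, $0$ and $c_1\sum_iv_{it}$ in the three blocks. The numbers $|M_{tt}-c_2|$ are bounded and have sum $o(n)$. By \eqref{eq:profile} and H\"older's inequality, in norm,
\begin{equation}\label{eq:Phi}
\Phi(\bM)=\diag(c_2\bI,\,0,\,yc_1\bI)+o(1).
\end{equation}
The singular value decomposition of $\bA$ splits the lower part of $\bG^{-1}$ into scalars $1/g_2$ and $m$ blocks of size two with determinants $w-\la_j(\bA\bA')$. Hence $\bG$ exists and has type $(g_1,g_2)$. By \eqref{eq:g} and \eqref{eq:Phi}, $\E[\bH]=\bG^{-1}+\Phi(\bG)+o(1)$, that is,
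\[
\bH_{\rm free}=(1-L^*\bG)\,\bG^{-1}(1-\bG L)+o(1).
\]
The matrix $\bG^2$ has type $(g_1^2,g_2^2)$. Up to $o(1)$, the matrix $\bG\Phi(\bG^2)\bG$ therefore has type $(g_1^2g_2^2,\,yg_1^2g_2^2)$. Using \eqref{eq:Phi} once more,
\[
\|(\bG L)^2\|^2=\|\Phi(\bG\Phi(\bG^2)\bG)\|\to yg_1^2g_2^2=\frac y{(w-1)^2}<1 .
\]
Thus $1-\bG L$ has a uniformly bounded inverse, and so has $\bH_{\rm free}$.

(2) Let $\Pi$ be a deterministic orthogonal projection of rank $d=o(n)$, let $\tau>1+\sqrt y$, and let $\delta>0$ be small. By (1) and compactness, whp all eigenvalues of $\bB'\bB+\tau\Pi$ above $\la_++\delta$ lie within $\delta$ of $\varphi(\tau)$. In the same way $\|\bB\|^2\le\la_++\delta$ whp.

For $d\ge1$, the function $\tau'\mapsto\la_d(\bB'\bB+\tau'\Pi)$ is 1-Lipschitz and at least $\tau'$. Move from a large value $\tau'$ down to $\tau$ along a finite grid of mesh less than $\varphi(\tau)-\la_+-2\delta$. The function cannot cross the spectral gap above $\la_++\delta$. Hence whp the $d$ largest eigenvalues of $\bB'\bB+\tau\Pi$ lie within $\delta$ of $\varphi(\tau)$.

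Now let $\Pi_\tau$ be the spectral projection of $\bA'\bA$ on $(\tau,\infty)$, and let $d$ be its rank. In the semidefinite order,
\[
\tau\Pi_\tau\le\bA'\bA\le\tau\Pi_0+\|\bA\|^2\Pi_\tau .
\]
Since $\mathbf U'\mathbf U=\bB'\bB+\bA'\bA$, Weyl's inequalities give, whp, $\la_{d+1}(\mathbf U'\mathbf U)\le\varphi(\tau)+\delta$ and, if $d\ge1$, $\la_d(\mathbf U'\mathbf U)\ge\varphi(\tau)-\delta$. A fine finite grid of values $\tau$ and the continuity of $\varphi$ prove (2).

(3) Let $\be$ be a unit vector and $\tau>1+\sqrt y$. By (2), $\la=\la_1(\bB'\bB+\tau\be\be')\stp\varphi(\tau)$. Whp $\la>\|\bB\|^2+c$, and then $\be'(\la\bI-\bB'\bB)^{-1}\be=1/\tau$. Hence
\[
\be'(\varphi(\tau)\bI-\bB'\bB)^{-1}\be\stp1/\tau,\qquad\tau>1+\sqrt y .
\]
The function $g\mapsto\varphi(1/g)=1/g+y/(1-g)$ is the inverse Cauchy transform of the Mar\v cenko--Pastur (free Poisson) law with rate $y$. So the spectral measure of $\bB'\bB$ at $\be$ converges weakly in probability to this law, which has a positive density on $(\la_-,\la_+)$.
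\end{proof}

\section{Tail behavior of sums of innovations}\label{app:B}
The following elementary estimate is a rough version of known results on convolution tails.

\begin{lemma}\label{lem:tail}
Let $\eta_1,\dots,\eta_d$, $d\ge1$, be iid and satisfy \eqref{eq:rho}. Let $U$ be a real random variable, independent of them, with $\E[\ex^{(\alpha+\delta)U}]<\infty$ for some $\delta>0$. Put $e(d)=\rho-1+(d-1)\rho^+$. Then
\[
\P(\eta_1+\cdots+\eta_d+U>x)=x^{e(d)+o(1)}\ex^{-\alpha x},\qquad x\to\infty .
\]
The same holds if the event is intersected with $\{\min_j\eta_j\ge0\}$.
\end{lemma}
\begin{proof}
For the upper bound, replace each variable by its positive part rounded up to an integer. Multiply the mass functions at $j$ by $\ex^{\alpha j}$. For any $\vep,K>0$, the results are $O((1+j)^{\rho-1+\vep})$ for $\eta$ and $O((1+j)^{-K})$ for $U$. The convolution of the sequences $(1+j)^a$ and $(1+j)^b$ is $O((1+j)^{\max(a,b,a+b+1)+\vep})$. Induction on $d$ and summation over $j>x$ give the upper bound.

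For the lower bound we may take $U=0$, since $\P(U>-C)>0$. If $\rho\le0$, let $\eta_1>x$ and $\eta_j\ge0$ for $j\ge2$. If $\rho>0$, restrict $\eta_2,\dots,\eta_d$ to $[0,x/(2d)]$. This gives the lower bound
\[
x^{\rho-1-o(1)}\ex^{-\alpha x}\,\big(\E[\ex^{\alpha\eta}\1(0\le\eta\le x/(2d))]\big)^{d-1}.
\]
Integration by parts and \eqref{eq:rho} show that the expectation is $x^{\rho+o(1)}$.
\end{proof}

\end{document}
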